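\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\conc}{{}^\frown}

\title[Products with $M$-separable function spaces]{A short proof that $M$-separable function spaces are productive in the Miller model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Repov\v{s} and Zdomskyy: in the Miller
model, if $C_p(Z)$ and $Y$ are $M$-separable and all dense subspaces of
$C_p(Z)\times Y$ are separable, then $C_p(Z)\times Y$ is $M$-separable.
The required finite sets are read off from a single Miller real.
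\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the behavior of $M$-separability under products.
A space $X$ is \emph{$M$-separable} if, whenever $D_0,D_1,\ldots$ are dense in
$X$, there are finite sets $F_n\subset D_n$ whose union is dense. The property
goes back to Scheepers \cite{Sch99}. We write $C_p(Z)$ for the space of
continuous real-valued functions on $Z$ with the topology of pointwise
convergence. Our aim is to simplify the proof of the following result of
Repov\v{s} and Zdomskyy \cite[Theorem~1.1]{RepZdo20}.

\begin{theorem}\label{main}
The following holds in the Miller model. Let $Z$ be a Tychonoff space, and let
$X=C_p(Z)$ and $Y$ be $M$-separable. If every dense subspace of $X\times Y$ is
separable, then $X\times Y$ is $M$-separable.

In particular, $C_p(Z)\times Y$ is $M$-separable whenever both factors are
$M$-separable, $Z$ is second-countable, and $Y$ is countable.
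\end{theorem}

Here the \emph{Miller model} is the result of iterating the forcing of
\cite{Mil84} $\w_2$ times, with countable supports, over a model of GCH. Some
set-theoretic hypothesis is needed, since the theorem fails under
$\mathfrak b=\mathfrak d$, see \cite{RepZdo10}.

The proof in \cite{RepZdo20} builds on Zdomskyy's work \cite{Zdo18} on products
of Menger spaces. It passes from $C_p(Z)$ to the Menger property of the powers
of $Z$, then to that of neighborhood filters, then to a local cardinal invariant
$\zeta$, and finally to a property $(\dagger)$ of families of operators on
centered systems of open sets. It relies on consequences of
$\mathfrak u<\mathfrak g$ and on an analysis of names along the whole iteration,
modelled on \cite[Lemma~14]{Lav76}.

We use neither the Menger property, nor $(\dagger)$, nor
$\mathfrak u<\mathfrak g$. The main point is that the finite sets can be named
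in advance: we enumerate the dense sets and cut the $n$th one at $m(n)$, where
$m$ is the Miller real added at a suitable stage. The verification needs only
one fusion of Miller trees, because the Laver property disposes of the rest of
the iteration. Besides general facts about the iteration, including the Laver
property, the only result we quote is the theorem of Blass and Shelah
\cite{BlaShe89} that near coherence of filters holds in the Miller model.

Several ingredients come from earlier work. The idea of attaching limit reals to
the nodes of a tree, used in Lemma~\ref{guess}, is due to Laver \cite{Lav76};
see also \cite[\S4]{BarShe03}, \cite{Zdo18} and \cite[Lemma~2.2]{RepZdo20}.
Lemma~\ref{dense} is essentially \cite[Lemma~2.4]{RepZdo20}. We obtain it by
applying near coherence to the neighborhoods of one point at a time, as
Aurichi, Maesano and Zdomskyy do in \cite[\S2]{AurMaeZdo25}. Lemma~\ref{local}
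replaces \cite[Lemmata~2.6 and~2.7]{RepZdo20}, and its proof uses the cut-off
functions familiar from $C_p$-theory. The two alternatives in
Lemma~\ref{alternatives} descend from \cite[Lemmata~2.3 and~2.5]{RepZdo20}, and
the use of tails of a sequence of dense sets comes from
\cite[Lemma~2.1]{GruSak11}.

Our argument does not settle the following problem from
\cite{BelBonMatTka08, RepZdo20}, since Lemma~\ref{local} depends on $X$ being a
function space.

\begin{question}
Can $M$-separability be preserved by all products of two countable spaces, for
instance in the Miller model?
\end{question}

\section{Proof of Theorem~\ref{main}}

The theorem will be deduced from Lemma~\ref{guess}, which contains the forcing
argument, and Lemma~\ref{alternatives}, which contains the topology. The
following term shortens the two statements leading to the latter.

\begin{definition}
A sequence of sets $\la E_n:n\in\w\ra$ \emph{captures} a family $\mathcal O$ if
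there is $\mathcal K\subset\prod_{n\in\w}[E_n]^{<\w}$ with
$|\mathcal K|\leq\w_1$ such that for each $O\in\mathcal O$, some
$\la K_n:n\in\w\ra\in\mathcal K$ satisfies $O\cap K_n\neq\emptyset$ for all but
finitely many $n$.
\end{definition}

The conditions of the Miller forcing $\mathbb M$ are the nonempty trees $T$ of
finite increasing sequences of natural numbers in which every node extends to a
splitting node, and every splitting node has infinitely many immediate
successors. Subtrees are stronger. The \emph{stem} of $T$ is its shortest
splitting node, and $T_t$ consists of the nodes of $T$ comparable with $t$. The
trees in a generic filter have a unique common branch $m\in\w^\w$, the
\emph{Miller real}, which is increasing.

From now on we work in the Miller model $V[G_{\w_2}]$ and denote the
intermediate extensions by $V[G_\alpha]$. We need three classical facts. For the
first two see \cite[Chapters~6 and~7]{BarJud95}, and for the third see
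\cite{BlaShe89}.

\begin{enumerate}
\item[(F1)] Cofinalities are preserved, and CH holds in $V[G_\alpha]$ for
$\alpha<\w_2$. If $\alpha\leq\w_2$ has uncountable cofinality, then each real of
$V[G_\alpha]$ lies in $V[G_\beta]$ for some $\beta<\alpha$.
\item[(F2)] The tails of the iteration have the \emph{Laver property}: if
$\la P_n:n\in\w\ra\in V[G_\alpha]$ is a sequence of finite sets and
$a\in\prod_nP_n$, then there is $\la S_n:n\in\w\ra\in V[G_\alpha]$ with
$a(n)\in S_n\subset P_n$ and $|S_n|\leq 2^n$ for all $n$.
\item[(F3)] Some free ultrafilter on $\w$ has a base of size $\w_1$, and any two
free ultrafilters have the same image under some finite-to-one map. Hence for
each free ultrafilter $\F$ there is a finite-to-one $\varphi:\w\to\w$ such that
$\varphi(\F)=\{b\subset\w:\varphi^{-1}[b]\in\F\}$ has a base of size at most
$\w_1$.
\end{enumerate}

\begin{lemma}\label{guess}
Let $\alpha<\w_2$ and let $m\in V[G_{\alpha+1}]$ be the Miller real added over
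$V[G_\alpha]$. For every $A\subset\w$ there is a sequence
$\la A_i:i\in\w\ra\in V[G_\alpha]$ of subsets of $\w$ such that for each
$h\in\w^\w\cap V[G_\alpha]$ there are infinitely many $i$ with
$$h(i)\leq m(i)\quad\text{and}\quad A\cap h(i)=A_i\cap h(i).$$
\end{lemma}

\begin{proof}
By (F2) there is an array $\la b_{n,j}:n\in\w,\ j<2^n\ra\in V[G_{\alpha+1}]$ of
finite subsets of $\w$ such that for every $n$, the set $A\cap m(n)$ is one of
the $b_{n,j}$. We work in $V[G_\alpha]$, with an $\mathbb M$-name for this array
whose entries $\dot b_{n,j}$ are forced to be finite subsets of $\w$.

Call $T\in\mathbb M$ \emph{good} if for every splitting node $s$ of $T$ and
every $j<2^{|s|}$, each $T_{s\conc k}$ with $s\conc k\in T$ decides
$\dot b_{|s|,j}$, and the decided values converge in the Cantor space
$\mathcal P(\w)$ as $k\to\infty$. We denote their limit by $A_{s,j}$.

Good trees are dense. Indeed, given $S\in\mathbb M$ with stem $s$, choose for
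each $s\conc k\in S$ a condition $S^k\leq S_{s\conc k}$ deciding all
$\dot b_{|s|,j}$, $j<2^{|s|}$. By compactness we can retain infinitely many $k$
along which these finitely many sequences of values converge. Repeat this inside
each retained $S^k$, and so on. The stems met in this process are the splitting
nodes of a good tree below $S$.

Fix a good $T$ in the generic filter, and let $\la A_i:i\in\w\ra\in V[G_\alpha]$
list each of its sets $A_{s,j}$ infinitely often. Let
$h\in\w^\w\cap V[G_\alpha]$, $N\in\w$ and $S\leq T$. Let $s$ be the stem of $S$
and $n=|s|$. For each $j<2^n$ pick $i_j\geq\max\{n,N\}$ with $A_{i_j}=A_{s,j}$.
If $s\conc k\in S$ and $k$ is large enough, then $S_{s\conc k}$ forces
$\dot m(n)=k$, and hence also
$$h(i_j)\leq\dot m(n)\quad\text{and}\quad
\dot b_{n,j}\cap h(i_j)=A_{i_j}\cap h(i_j)\quad\text{for all }j<2^n.$$
By genericity, the displayed statement is true of $m$ and the $b_{n,j}$ for some
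$n$ and some $i_j\geq\max\{n,N\}$, $j<2^n$. Take $j$ with $b_{n,j}=A\cap m(n)$
and put $i=i_j$. Then $i\geq N$, $h(i)\leq m(n)\leq m(i)$, and
$A\cap h(i)=A_i\cap h(i)$.
\end{proof}

The next lemma is the only place where (F3) is used.

\begin{lemma}\label{dense}
Every decreasing sequence $\la E_n:n\in\w\ra$ of dense subsets of an
$M$-separable space captures the family of nonempty open sets.
\end{lemma}

\begin{proof}
Split $\w$ into infinitely many infinite sets and apply $M$-separability along
each of them. This gives finite $F_n\subset E_n$ such that
$a_O=\{n:O\cap F_n\neq\emptyset\}$ is infinite for every nonempty open $O$.
Since the space is separable, it is enough to capture the open neighborhoods of
a single point $y$.

As $a_{O\cap O'}\subset a_O\cap a_{O'}$, the sets $a_O$ with $y\in O$ all belong
to one free ultrafilter $\F$. Take $\varphi$ as in (F3) and a base $\mathcal B$
of $\varphi(\F)$ with $|\mathcal B|\leq\w_1$. Each $b\in\mathcal B$ is infinite,
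so for every $n$ we may pick
$l\in b\setminus\{\varphi(j):j<n\}$ and set
$$K^b_n=\bigcup\{F_j:\varphi(j)=l\}.$$
This is a finite subset of $E_n$. If $O\ni y$ is open, then $\varphi[a_O]$
belongs to $\varphi(\F)$ and so contains some $b\in\mathcal B$. For this $b$,
the set $O$ meets every $K^b_n$.
\end{proof}

In a function space, Lemma~\ref{dense} yields a local version of itself, in
which the sets need be neither dense nor decreasing.

\begin{lemma}\label{local}
Suppose that $X=C_p(Z)$ is $M$-separable, $B_n\subset X$, and
$x\in\overline{B_n}$ for all $n\in\w$. Then $\la B_n:n\in\w\ra$ captures the
family of neighborhoods of $x$.
\end{lemma}

\begin{proof}
Let $E_n$ consist of those $g\in X$ such that for every $i\leq n$ some
$f\in B_i$ satisfies $|f-x|<2^{-n}$ on $\{z\in Z:g(z)\neq0\}$. The sets $E_n$
decrease. To see that $E_n$ is dense, fix $g\in X$ and a finite $P\subset Z$.
Choose $f_i\in B_i$ for $i\leq n$ so that $d=\max_{i\leq n}|f_i-x|$ is less than
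$2^{-n}$ on $P$. Let $\theta:\mathbb R\to\mathbb R$ be continuous, equal to $1$
on $d[P]$ and to $0$ on $[2^{-n},\infty)$. Then $(\theta\circ d)\cdot g$ lies in
$E_n$ and agrees with $g$ on $P$.

For $g\in E_n$ fix $f_{n,g}\in B_n$ as in the definition of $E_n$. Apply
Lemma~\ref{dense} to $\la E_n:n\in\w\ra$, and replace each of the resulting
sequences $\la K_n:n\in\w\ra$ by the sequence of the sets
$L_n=\{f_{n,g}:g\in K_n\}$. Consider a basic neighborhood
$U=\{f:|f-x|<\varepsilon\text{ on }P\}$ of $x$, where $P\subset Z$ is finite.
The functions having no zero in $P$ form a nonempty open set $O$. Whenever $O$
meets $K_n$ and $2^{-n}\leq\varepsilon$, the set $U$ meets $L_n$. Hence the new
sequences are as required.
\end{proof}

We now apply these two lemmata, one to each factor.

\begin{lemma}\label{alternatives}
Let $X=C_p(Z)$ and $Y$ be $M$-separable. Suppose that $\nu:\w\to\w$ and points
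$\la x_k,y_k\ra\in X\times Y$, $k\in\w$, are such that
$\{\la x_k,y_k\ra:\nu(k)=n\}$ is dense for every $n$. Then for each sequence
$\vec A=\la A_i:i\in\w\ra$ of subsets of $\w$ there is a set
$H(\vec A)\subset\w^\w$ of size at most $\w_1$ with the following property.

For all nonempty open $U\subset X$ and $W\subset Y$ there is $h\in H(\vec A)$
such that for all but finitely many $i$, some $k<h(i)$ satisfies one of the
conditions
\begin{enumerate}
\item[$(a)$] $k\notin A_i$ and $x_k\in U$;
\item[$(b)$] $k\in A_i$, $y_k\in W$, and $\nu(k)\geq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ is separable, it suffices to deal with the sets $U$ containing a fixed
point $x$. Put $B_i=\{x_k:k\notin A_i\}$ and $I=\{i:x\in\overline{B_i}\}$.

Apply Lemma~\ref{local} to the sets $B_i$, with $\{x\}$ in place of $B_i$ for
$i\notin I$. For each of the resulting sequences $\la K_i:i\in\w\ra$ choose
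$h_0\in\w^\w$ such that
$$K_i\subset\{x_k:k<h_0(i),\ k\notin A_i\}\quad\text{for all }i\in I.$$
For every open $U\ni x$, one of these functions $h_0$ bounds a witness to $(a)$
for all but finitely many $i\in I$.

The sets $U_i=X\setminus\bigcup\{\overline{B_j}:j\leq i,\ j\notin I\}$ form a
decreasing sequence of open neighborhoods of $x$. Therefore the sets
$E_i=\{y_k:x_k\in U_i,\ \nu(k)\geq i\}$ are decreasing and dense in $Y$. Apply
Lemma~\ref{dense} to them, and for each of the resulting sequences
$\la L_i:i\in\w\ra$ choose $h_1\in\w^\w$ such that
$$L_i\subset\{y_k:k<h_1(i),\ x_k\in U_i,\ \nu(k)\geq i\}\quad\text{for all }i.$$
If $i\notin I$, then $x_k\in U_i$ implies $k\in A_i$. So for every nonempty open
$W$, one of these functions $h_1$ bounds a witness to $(b)$ for all but finitely
many $i\notin I$. The functions $\max\{h_0,h_1\}$, of which there are at most
$\w_1$, are as required.
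\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $Y\neq\emptyset$. Let $D_n$, $n\in\w$, be dense in
$X\times Y$. By the separability hypothesis we may take them to be countable.
Fix $\nu:\w\to\w$ with all fibers infinite, and write
$D_n=\{\la x_k,y_k\ra:\nu(k)=n\}$, allowing repetitions. For every $\vec A$
choose $H(\vec A)$ as in Lemma~\ref{alternatives}.

By (F1), for each $\beta<\w_2$ the sets $H(\vec A)$ with
$\vec A\in V[G_\beta]$ have at most $\w_1$ elements altogether, and these all
lie in $V[G_{\beta'}]$ for some $\beta'$ with $\beta<\beta'<\w_2$. Iterate the
map $\beta\mapsto\beta'$ $\w_1$ times, taking suprema at limit steps. By (F1)
again, the supremum $\alpha<\w_2$ of the ordinals obtained satisfies
$$H(\vec A)\subset V[G_\alpha]\quad\text{for all }\vec A\in V[G_\alpha].$$
Let $m$ be the Miller real added over $V[G_\alpha]$. We show that the finite
sets
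$$F_n=\{\la x_k,y_k\ra:\nu(k)=n,\ k<m(n)\}\subset D_n$$
have a dense union.

Fix nonempty open $U\subset X$ and $W\subset Y$. Lemma~\ref{guess}, applied to
$A=\{k:x_k\in U\}$, gives a sequence $\vec A\in V[G_\alpha]$. Take
$h\in H(\vec A)$ for $U$ and $W$ as in Lemma~\ref{alternatives}. Since
$h\in V[G_\alpha]$, the two lemmata together provide $i$ and $k$ such that
$$k<h(i)\leq m(i),\qquad A\cap h(i)=A_i\cap h(i),$$
and $(a)$ or $(b)$ holds. Condition $(a)$ says that $k\in A\setminus A_i$, which
is impossible. Thus $(b)$ holds. It follows that $k\in A$, so
$\la x_k,y_k\ra\in U\times W$. Moreover $k<m(i)\leq m(\nu(k))$, so
$\la x_k,y_k\ra\in F_{\nu(k)}$. This proves the first assertion.

For the second one, let $Z$ be second-countable and $Y$ countable. Consider the
sets $\{f\in C_p(Z):f[B]\subset J\}$, where $B$ runs over a countable base of
$Z$ and $J$ over the rational open intervals. Their finite intersections form a
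countable network for $C_p(Z)$. Hence $C_p(Z)\times Y$ has a countable network,
all its subspaces are separable, and the first assertion applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AurMaeZdo25} Aurichi, L.; Maesano, F.; Zdomskyy, L.,
\emph{A density counterpart of the Scheepers covering property},
arXiv:2510.11033.

\bibitem{BarJud95} Bartoszy\'nski, T.; Judah, H.,
\emph{Set Theory: On the Structure of the Real Line},
A K Peters, Wellesley, MA, 1995.

\bibitem{BarShe03} Bartoszy\'nski, T.; Shelah, S.,
\emph{Strongly meager sets of size continuum},
arXiv:math/0211023.

\bibitem{BelBonMatTka08} Bella, A.; Bonanzinga, M.; Matveev, M.; Tkachuk, V.,
\emph{Selective separability: general facts and behavior in countable spaces},
Topology Proc. \textbf{32} (2008), 15--30.

\bibitem{BlaShe89} Blass, A.; Shelah, S.,
\emph{Near coherence of filters. III. A simplified consistency proof},
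Notre Dame J. Formal Logic \textbf{30} (1989), 530--538.

\bibitem{GruSak11} Gruenhage, G.; Sakai, M.,
\emph{Selective separability and its variations},
Topology Appl. \textbf{158} (2011), 1352--1359.

\bibitem{Lav76} Laver, R.,
\emph{On the consistency of Borel's conjecture},
Acta Math. \textbf{137} (1976), 151--169.

\bibitem{Mil84} Miller, A.,
\emph{Rational perfect set forcing},
in: Axiomatic Set Theory, Contemp. Math. \textbf{31},
Amer. Math. Soc., Providence, RI, 1984, 143--159.

\bibitem{RepZdo10} Repov\v{s}, D.; Zdomskyy, L.,
\emph{On $M$-separability of countable spaces and function spaces},
Topology Appl. \textbf{157} (2010), 2538--2541.

\bibitem{RepZdo20} Repov\v{s}, D.; Zdomskyy, L.,
\emph{$M$-separable spaces of functions are productive in the Miller model},
Ann. Pure Appl. Logic \textbf{171} (2020); arXiv:2003.03144.

\bibitem{Sch99} Scheepers, M.,
\emph{Combinatorics of open covers. VI. Selectors for sequences of dense sets},
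Quaest. Math. \textbf{22} (1999), 109--130.

\bibitem{Zdo18} Zdomskyy, L.,
\emph{Products of Menger spaces in the Miller model},
Adv. Math. \textbf{335} (2018), 170--179.

\end{thebibliography}

\end{document}
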